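\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ci}{\mathcal{C}^\infty}
\newcommand{\cicomp}{\mathcal{C}^\infty_{\mathrm{comp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intb}{\mathrm{int}\,{\mathbb B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tn}[1]{|\hspace*{-1pt}|\hspace*{-1pt}|#1|\hspace*{-1pt}|\hspace*{-1pt}|}

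\begin{document}

\title[Imaginary Powers via Weighted Resolvent Estimates]
{Bounded Imaginary Powers of Cone Differential Operators
via Weighted Resolvent Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Imaginary powers, conical singularities, $H^\infty$ calculus}

\begin{abstract}
We give a short proof of the theorem of Coriasco, Schrohe, and Seiler that
parameter-elliptic differential operators on manifolds with conical
singularities have bounded imaginary powers in weighted $L_p$-spaces,
$1<p<\infty$.

The proof starts from the ellipticity conditions and uses no
pseudodifferential calculus on the singular space. It combines a resolvent
estimate for two neighboring weights with the inversion of the principal
symbol on dyadic shells. It applies to the minimal and the maximal extension
and also gives the estimate of the $H^\infty$ calculus.
\end{abstract}

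\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction}

Complex powers of elliptic operators on closed manifolds were constructed by
Seeley \cite{Seel0}, who later proved that the purely imaginary powers of
elliptic boundary problems are bounded in $L_p$, \cite{Seel2}. Since the work
of Dore and Venni \cite{DoVe}, such bounds have been a standard route to
maximal regularity for parabolic equations.

In the presence of conical singularities the corresponding theorem is due to
Coriasco, Schrohe, and Seiler \cite{CSS}. One works on a compact manifold
$\bz$ whose $n$-dimensional boundary $X$ is the cross-section of the cones.
The operator $A$ has order $\mu\ge1$ and smooth coefficients in the interior,
and in a collar $[0,1[\,\times X$ it reads
\begin{equation}\label{fuchs}
 A=t^{-\mu}\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j,\qquad
 a_j\in\ci\big([0,1[\,,\mathrm{Diff}^{\mu-j}(X)\big).
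\end{equation}
It acts in a weighted $L_p$-space $\calH^{0,\gamma}_p(\bz)$, $\gamma\in\rz$,
$1<p<\infty$, with domain $\calH^{\mu,\gamma+\mu}_p(\bz)$. For $0<\theta<\pi$
and $\delta>0$ consider the sector and the keyhole
$$\Lambda_\Delta=\{|\arg\lambda|\ge\theta\}\cup\{0\},\qquad
  \Lambda=\Lambda_\Delta\cup\{|\lambda|\le\delta\}.$$
Under the two ellipticity conditions recalled in Definition \ref{ell}, it is
shown in \cite{CSS} that
\begin{itemize}
\item[i)] all large $\lambda\in\Lambda_\Delta$ belong to the resolvent set of
 $A$;
\item[ii)] for these $\lambda$, the norm of $(\lambda-A)^{-1}$ is
 $O(|\lambda|^{-1})$;
\item[iii)] if $\Lambda\setminus\{0\}$ is free of spectrum, then
 $\|A^z\|\le c_p\,e^{\theta|\im z|}$ for small negative $\re z$.
\end{itemize}
Statement iii) is the main result there, \cite[Theorem 5.1]{CSS}. We shall give
a direct proof of all three statements, for systems of any order and with the
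same $\gamma$, $p$, and $\theta$; see Theorems \ref{res} and \ref{bip}.

The proof in \cite{CSS} takes from Schulze's parameter-dependent cone algebra,
cf.\ Gil \cite{Gil}, a decomposition of the resolvent into a Mellin operator,
an interior operator, and two kinds of Green operators, and then estimates the
contribution of each. The later results on the $H^\infty$ calculus in
\cite{CSS3} and \cite{ScSe} also rest on the cone algebra, as does every proof
of iii) in this generality that we know of. For the Dirichlet Laplacian on a
Euclidean cone, Cioica-Licht, Lorist, and Werner \cite{CLW} use
self-adjointness and heat kernel bounds instead. Neither is at our disposal
here.

Our argument needs only norm estimates for the resolvent. Let $g$ be supported
where $t$ is comparable to some $s\le1$, and put $r=|\lambda|^{1/\mu}$.
Inverting the principal symbol solves $(\lambda-A)u=g$ up to an error of
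relative size $(1+rs)^{-1}$, again supported where $t\sim s$. On functions with
such support the resolvent is $O\big((rs)^\sigma|\lambda|^{-1}\big)$ for a
small $\sigma>0$. Hence the contribution of the error to the Dunford integral
converges absolutely, with a bound independent of $s$. Moreover, the resolvent
estimate survives a small change of $\gamma$, so this contribution decays like
a power of $t/s$ or $s/t$ away from the support of $g$. H\"older's inequality
then adds up the dyadic scales $s$. The one substantial result we quote in this
proof is the $L_p$-continuity of pseudodifferential operators of order zero on
$\rz^{n+1}$.

Several of the ingredients are known. Freezing coefficients in the presence of
a large parameter is classical, cf.\ \cite{AgVi}, \cite{AHS}. For the
Laplacian, the resolvent on the model cone was patched with an interior
resolvent in \cite[Section 4]{CSS2}, and the $t$-dependence of the coefficients
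was treated as a small perturbation by Roidos and Schrohe
\cite[Section 5]{RoSc}. Schrohe and Seiler \cite[Section 4.1]{ScSe} change the
weight at the far end of the model cone by a Neumann series, as we do in Lemma
\ref{model}. Lemma \ref{local} is the first step of Seeley's construction, and
deriving decay by conjugation with a weight is the method of Combes and Thomas
\cite{CoTh}. That resolvent bounds on a scale of spaces can produce a
functional calculus is familiar from Dore \cite{Dore} and Kalton, Kunstmann,
and Weis \cite{KKW}, though we do not use their theorems. Our contribution is
the observation that the elementary Corollary \ref{decay} can replace the whole
analysis of the structure of the resolvent at the singularity. That structure,
which is of interest in itself, is not recovered here, and we do not consider
the intermediate extensions treated in \cite{ScSe}.

Section \ref{diffop} contains the definitions, and Sections \ref{resolvent} and
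\ref{powers} the proof. In Section \ref{maximal} we pass to the maximal
extension. An appendix, which the proof does not use, shows that the hypotheses
hold for all $p$ once they hold for one. Conventions and the quoted continuity
theorem are stated in Section \ref{notation}.

\section{Cone differential operators and weighted norms}\label{diffop}

All operators act on sections of a vector bundle which, over the collar, is
pulled back from $X$. We fix a hermitian metric and a connection with the same
property and omit the bundle from the notation. The letter $t$ also denotes a
smooth function $\bz\to[0,1]$ that is positive in the interior and equals the
collar coordinate near $X$.

We give $X^\wedge=\rz_+\times X$ the cylindrical metric $t^{-2}dt^2+g_X$, and
$\intb$ a metric that agrees with it near $X$. The covariant derivative
$\nabla$, the spaces $L_p$ and $W^k_p$, and the $L_p$-norm $\|\cdot\|$ refer to
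these metrics. Thus near $X$ the measure is $\frac{dt}{t}dx$, and one
differentiates with $t\partial_t$ and $\partial_x$.

\begin{definition}\label{spaces}
For $k\in\nz_0$ let
$\calH^{k,\gamma}_p(\bz)=t^{\gamma-\frac{n+1}{2}}W^k_p(\intb)$. The space
$\calK^{k,\gamma}_p(X^\wedge)$ is described near $t=0$ by the same condition,
and near $t=\infty$ by the Sobolev norm of order $k$ in $L_p$ for the conical
metric $dt^2+t^2g_X$.
\end{definition}

The {\em model cone operator}
$\widehat A=t^{-\mu}\sum_ja_j(0)(-t\partial_t)^j$ acts on $X^\wedge$. Let
$\tilde a(y,\eta)$ denote the principal symbol of $t^\mu A$. In the coordinates
$y=(\log t,x)$, with covariables $\eta=(\tau,\xi)$, it equals
$\sum_j\sigma_\psi^{\mu-j}(a_j)(t,x,\xi)(-i\tau)^j$. It therefore extends to
$t=0$, and its value there is called the {\em rescaled symbol}. The following
are the conditions of \cite[Definition 4.5]{CSS}.

\begin{definition}\label{ell}
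$A$ is elliptic with respect to $\gamma+\mu$ and $\Lambda_\Delta$ if
\begin{itemize}
\item[(E1)] for non-zero covariables, neither the principal symbol of $A$ nor
 the rescaled symbol has an eigenvalue in $\Lambda_\Delta$;
\item[(E2)] $\lambda-\widehat A:\calK^{\mu,\gamma+\mu}_p(X^\wedge)\to
 \calK^{0,\gamma}_p(X^\wedge)$ is bijective for
 $\lambda\in\Lambda_\Delta\setminus\{0\}$.
\end{itemize}
\end{definition}

By homogeneity and the compactness of $\bz$, condition (E1) gives
\begin{equation}\label{symb}
 |(\zeta-\tilde a(y,\eta))^{-1}|\le C(|\zeta|+|\eta|^\mu)^{-1},\qquad
 y\in\intb,\quad\zeta\in\Lambda_\Delta,\quad(\zeta,\eta)\ne0.
\end{equation}

We shall measure solutions in the norms
\begin{equation}\label{norm}
 \tn{u}_r=\sum_{k=0}^\mu\big\|t^{-\mu}(1+rt)^{\mu-k}\nabla^ku\big\|,
 \qquad r>0.
\end{equation}
Let $\calD$ and $\widehat\calD$ be the Banach spaces they define on $\intb$ and
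$X^\wedge$, respectively. Different values of $r$ give equivalent norms. The
term with $k=0$ shows that
\begin{equation}\label{hardy}
 r^{\mu-\sigma}\|t^{-\sigma}u\|\le\tn{u}_r,\qquad0\le\sigma\le\mu.
\end{equation}
For $t\ge1$ the conical Sobolev norm of order $\mu$ is equivalent to
$\sum_k\|t^{\frac{n+1}{p}-k}\nabla^ku\|$. With
$\beta=\gamma-\frac{n+1}{2}$ and $\nu=-\beta-\frac{n+1}{p}$ we thus have
\begin{align*}
 \calH^{0,\gamma}_p(\bz)&=t^\beta L_p(\intb),&
 \calH^{\mu,\gamma+\mu}_p(\bz)&=t^\beta\calD,\\
 \calK^{0,\gamma}_p(X^\wedge)&=t^\beta(1+t)^\nu L_p(X^\wedge),&
 \calK^{\mu,\gamma+\mu}_p(X^\wedge)&=t^\beta(1+t)^\nu\widehat\calD.
\end{align*}
The operator $t^{-\beta}At^\beta$ is again of the form \eqref{fuchs}. It has
the same principal symbol as $A$, and its model cone operator is
$t^{-\beta}\widehat At^\beta$. In Sections \ref{resolvent} and \ref{powers} we
replace $A$ by this conjugate. So $A$ acts in $L_p$ with domain $\calD$, and
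(E2) says that
\begin{equation}\label{e2}
 \lambda-\widehat A:(1+t)^\nu\widehat\calD\longrightarrow(1+t)^\nu L_p
 \quad\text{is bijective for }\lambda\in\Lambda_\Delta\setminus\{0\}.
\end{equation}
The value of $\nu\in\rz$ will play no role.

One commutator estimate will serve for weights as well as for cut-off
functions.

\begin{lemma}\label{comm}
Let $P=t^{-\mu}\sum_{k\le\mu}b_k\nabla^k$ on $\intb$ or $X^\wedge$, with
bounded $b_k$. Let $w$ and $v>0$ be smooth scalar functions with
$|\nabla^lw|\le\eps(1+rt)v$ for $1\le l\le\mu$. Then
$$\|v^{-1}[P,w]u\|\le C\eps\,\tn{u}_r,$$
where $C$ does not depend on $u$, $v$, $w$, $\eps$, or $r$.
\end{lemma}

\begin{proof}
By Leibniz' rule,
$|v^{-1}[P,w]u|\le C\eps\,t^{-\mu}(1+rt)\sum_{k<\mu}|\nabla^ku|$ pointwise.
\end{proof}

\section{Resolvent estimates for cone differential operators}\label{resolvent}

In this section $A$ satisfies (E1) and (E2). From now on,
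$r=|\lambda|^{1/\mu}$.

\begin{theorem}\label{res}
For all sufficiently large $\lambda\in\Lambda_\Delta$, the operator
$\lambda-A:\calD\to L_p$ is bijective and
\begin{equation}\label{apriori}
 \tn{u}_r\le C\,\|(\lambda-A)u\|,\qquad u\in\calD.
\end{equation}
\end{theorem}

By \eqref{hardy} with $\sigma=0$, this contains statements i) and ii). Since
$\cicomp(\intb)$ is dense in $\calD$, it also shows that $A$ with domain
$\calD$ is the minimal closed extension. We first treat the model cone and then
use it as one more patch in the usual localization argument.

\begin{lemma}\label{model}
For all $\lambda\in\Lambda_\Delta\setminus\{0\}$, the operator
$\lambda-\widehat A:\widehat\calD\to L_p$ is bijective, and
$\tn{u}_r\le C\|(\lambda-\widehat A)u\|$ for $u\in\widehat\calD$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and put $w_0=(1+t)^\nu$, $P=w_0^{-1}\widehat Aw_0$. By
\eqref{e2}, $\lambda-P:\widehat\calD\to L_p$ is an isomorphism. The function
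$w=(1+\eps t)^{-\nu}$ satisfies $|\nabla^lw|\le C\eps t\,w$ for $1\le l\le\mu$.
By Lemma \ref{comm}, $w^{-1}Pw-P=w^{-1}[P,w]$ has norm $O(\eps)$ in
$\calL(\widehat\calD,L_p)$. Hence
$$(w_0w)^{-1}(\lambda-\widehat A)\,w_0w:\widehat\calD\longrightarrow L_p$$
is an isomorphism for some $\eps>0$. Now $w_0w$ and its reciprocal are bounded
together with their covariant derivatives, so multiplication by $w_0w$ is an
automorphism of both spaces. This proves bijectivity.

By continuity of inversion, the estimate holds uniformly on the compact arc
$|\lambda|=1$. For general $\lambda$ use the dilation $(Ju)(t,x)=u(t/r,x)$. It
is an isometry of $L_p$, and
$$\tn{u}_r=r^\mu\tn{Ju}_1,\qquad
  J(\lambda-\widehat A)u=r^\mu\big(\lambda/|\lambda|-\widehat A\,\big)Ju.$$
This reduces the estimate to the case $|\lambda|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
On $W^\mu_p(\rz^{n+1})$ we write
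$\tn{u}_r=\sum_{|\alpha|\le\mu}r^{\mu-|\alpha|}\|D^\alpha u\|$. On a compact
part of a chart of $\intb$ this is equivalent to \eqref{norm}, uniformly in
$r\ge1$. Call an operator on $X^\wedge$ or $\rz^{n+1}$ {\em good} if it
satisfies the conclusion of the theorem, with domain $\widehat\calD$ or
$W^\mu_p(\rz^{n+1})$, respectively. By a Neumann series, a good operator with
constant $C$ remains good when we add an operator $P$ such that
$\|Pu\|\le\frac1{2C}\tn{u}_r$ for large $r$.

Let $0\le\omega\le1$ be smooth, supported in $\{t\le\eps\}$, and equal to $1$
near $X$. Since $a_j(t)-a_j(0)=O(t)$, we have
$\|\omega(A-\widehat A)u\|\le C\eps\tn{u}_r$. By Lemma \ref{model},
$\widehat A+\omega(A-\widehat A)$ is good for small $\eps$.

Next let $y_0\in\intb$, and let $a_0(\eta)$ be the principal symbol of $A$ at
$y_0$ in some chart. By \eqref{symb} and homogeneity, the symbols
$r^{\mu-|\alpha|}\eta^\alpha(\lambda-a_0(\eta))^{-1}$, $|\alpha|\le\mu$, are
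bounded in $S^0$ for $\lambda\in\Lambda_\Delta$, $r\ge1$. So $a_0(D)$ is good
by \eqref{lp}. If $0\le\omega\le1$ is now supported in the $\eps$-ball about
$y_0$ and equals $1$ near $y_0$, then
$\|\omega(A-a_0(D))u\|\le C(\eps+r^{-1})\tn{u}_r$ for $r\ge1$. Thus
$a_0(D)+\omega(A-a_0(D))$ is good for small $\eps$.

By compactness, $\bz$ is covered by a neighborhood of $X$ and finitely many
interior charts, on each of which $A$ coincides with a good operator $A_l$.
Choose smooth real functions $\chi_l$, compactly supported in these sets and
constant near $X$, with $\sum_l\chi_l^2=1$. Their derivatives of orders
$1,\dots,\mu$ are bounded by $Ct\le Cr^{-1}(1+rt)$. Lemma \ref{comm} with $v=1$
therefore gives
\begin{equation}\label{cut}
 \|[A,\chi_l]u\|\le Cr^{-1}\tn{u}_r,\qquad r\ge1.
\end{equation}
As $[A,\chi_l]=[A_l,\chi_l]$ has coefficients supported in
$\mathrm{supp}\,\chi_l$, the same holds for $u$ in the domain of $A_l$. For
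large $\lambda\in\Lambda_\Delta$ put $R_l=(\lambda-A_l)^{-1}$ and
$S=\sum_l\chi_lR_l\chi_l$. Then $\tn{Sg}_r\le C\|g\|$ and
$$(\lambda-A)S=1-\sum_l[A,\chi_l]R_l\chi_l,\qquad
  S(\lambda-A)=1+\sum_l\chi_lR_l[A,\chi_l].$$
By \eqref{cut}, the two sums have norm $O(r^{-1})$ on $L_p$ and on
$(\calD,\tn{\cdot}_r)$, respectively. For large $r$, Neumann series yield a
right and a left inverse of $\lambda-A$, together with \eqref{apriori}.
\end{proof}

The next estimate is all that we need to know about the resolvent near the
singularity. We denote by $\calC$ the boundary of $\Lambda$.

\begin{corollary}\label{decay}
Assume that $A$ has no spectrum on $\calC$. Then there is a
$0<\sigma\le\frac12$ such that, with $W_s=(t/s)^\sigma+(s/t)^\sigma$,
$$\|W_s(\lambda-A)^{-1}g\|\le C\,\frac{(rs)^\sigma}{|\lambda|}\,\|g\|$$
for all $\lambda\in\calC$, all $s>0$, and all $g\in L_p$ supported in
$\{t\le2s\}$.
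\end{corollary}

\begin{proof}
The resolvent is continuous on $\calC$ with values in $\calL(L_p,\calD)$, so
\eqref{apriori} holds uniformly on all of $\calC$. Let $u=(\lambda-A)^{-1}g$
and $0\le\kappa\le1$. Then $t^\kappa u\in\calD$ and
$$(\lambda-A)t^\kappa u=t^\kappa g+t^\kappa[A,t^{-\kappa}]\,t^\kappa u.$$
Since $|\nabla^lt^{-\kappa}|\le C\kappa\,t^{-\kappa}$ for $1\le l\le\mu$, it
follows from \eqref{apriori} and Lemma \ref{comm} that
$$\tn{t^\kappa u}_r\le C\|t^\kappa g\|+C\kappa\,\tn{t^\kappa u}_r.$$
Choose $\sigma$ so small that the last term can be absorbed for
$\kappa=2\sigma$. Taking $\kappa=0$ and $\kappa=2\sigma$, and using
\eqref{hardy}, we find
$$r^{\mu-\sigma}\|t^{-\sigma}u\|\le C\|g\|,\qquad
  r^{\mu-\sigma}\|t^{\sigma}u\|\le C\|t^{2\sigma}g\|\le Cs^{2\sigma}\|g\|.$$
Multiply the first inequality by $s^\sigma$, the second by $s^{-\sigma}$, and
add.
\end{proof}

\section{Complex powers of the minimal extension}\label{powers}

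Call $f$ {\em admissible} if it is holomorphic in $\cz\setminus\Lambda$,
continuous up to $\calC$, and $O(|\lambda|^{-\eps})$ for some $\eps>0$. Let
$\|f\|_\infty$ be its supremum norm. If $\calC$ lies in the resolvent set, then
by Theorem \ref{res} the integral
$$f(A)=\frac1{2\pi i}\int_\calC f(\lambda)(\lambda-A)^{-1}\,d\lambda$$
converges in operator norm. For $\re z<0$, the choice $f(\lambda)=\lambda^z$
defines $A^z$.

\begin{theorem}\label{bip}
Let $\gamma\in\rz$ and $1<p<\infty$. Suppose that $A$ is elliptic with respect
to $\gamma+\mu$ and $\Lambda_\Delta$, and that $\Lambda\setminus\{0\}$ lies in
its resolvent set. Then there is a constant $c_p$ such that
\begin{equation}\label{hinfty}
 \|f(A)\|_{\calL(\calH^{0,\gamma}_p(\bz))}\le c_p\,\|f\|_\infty
\end{equation}
for every admissible $f$. In particular,
\begin{equation}\label{bound}
 \|A^z\|_{\calL(\calH^{0,\gamma}_p(\bz))}\le
 c_p\,\delta^{\re z}e^{\theta|\im z|},\qquad\re z<0.
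\end{equation}
\end{theorem}

We shall cut $\intb$ into dyadic cells, on which $A$ is a constant multiple of
a uniformly elliptic operator. Lemma \ref{local} provides an approximate
resolvent on each cell, and Corollary \ref{decay} controls the error.

Cover a neighborhood of $X$ in $\intb$ by the sets
$]2^{-j-1},2^{-j+1}[\,\times V$, $j\ge j_0$, where $V$ runs through a finite
atlas of $X$. To such a set we assign the scale $s=2^{-j}$ and the coordinates
$y=(\log(t/s),x)$. Cover the rest of $\intb$ by finitely many charts, with
scale $s=1$. All charts are taken relatively compact in larger ones over which
the bundle is trivial. We denote the resulting cells by $U_m$ and their scales
by $s_m$. Then:
\begin{itemize}
\item $C^{-1}s_m\le t\le2s_m$ on $U_m$, and each scale belongs to at most $C$
 cells;
\item on $U_m$, the norm $\|\cdot\|$ is equivalent to the Euclidean $L_p$-norm,
 and each $y$-derivative of the coefficients of $s_m^\mu A$ is bounded, both
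 uniformly in $m$.
\end{itemize}
Choose a partition of unity $0\le\varphi_m\in\cicomp(U_m)$ and functions
$\psi_m\in\cicomp(U_m)$ with $\psi_m\varphi_m=\varphi_m$. Near $X$ we take them
to be dilates of finitely many functions, so that their $y$-derivatives are
bounded uniformly in $m$, too.

\begin{lemma}\label{local}
For $\lambda\in\calC$ there are operators
$Q_m(\lambda),K_m(\lambda):\cicomp(U_m)\to\cicomp(U_m)$ such that, with $C$
independent of $m$, $\lambda$, $g$, and the admissible function $f$,
\begin{itemize}
\item[a)] $(\lambda-A)Q_m(\lambda)g=\psi_mg-K_m(\lambda)g$,
\item[b)] $\|K_m(\lambda)g\|\le C(1+rs_m)^{-1}\|g\|$,
\item[c)] $\big\|\int_\calC f(\lambda)Q_m(\lambda)g\,d\lambda\big\|\le
 C\|f\|_\infty\|g\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $m$. Write $s^\mu A=b(y,D)$ on $U$, and let
$a=(s/t)^\mu\tilde a$ be the principal part of the polynomial $b(y,\eta)$. Fix
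$c>0$ so large that $\Lambda-c\subset\Lambda_\Delta\setminus\{0\}$. Then
$1+|\zeta|\le C|\zeta-c|$ on $\Lambda$, and \eqref{symb} yields
$$|(\zeta-c-a(y,\eta))^{-1}|\le C\big(1+|\zeta|^{1/\mu}+|\eta|\big)^{-\mu},
  \qquad\zeta\in\Lambda.$$
The same bound holds for all $\zeta\in\cz$ with
$|\zeta|\ge\varrho:=C_0(1+|\eta|)^\mu$, if $C_0>\delta$ is fixed so large that
$2|c+a|\le\varrho$. Set
$$q(y,\eta,\zeta)=\psi(y)\,(\zeta-c-a(y,\eta))^{-1}.$$
The rule for differentiating an inverse matrix gives
\begin{equation}\label{q}
 |\partial_\eta^\alpha\partial_y^{\alpha'}q|\le
 C_{\alpha\alpha'}\big(1+|\zeta|^{1/\mu}+|\eta|\big)^{-\mu-|\alpha|}
 \qquad\text{if }\zeta\in\Lambda\text{ or }|\zeta|\ge\varrho.
\end{equation}

Now let $\zeta=s^\mu\lambda$. This point lies in $\Lambda$ because $s\le1$, and
$|\zeta|^{1/\mu}=rs$. Define $Q(\lambda)=s^\mu\op(q)$ and $K(\lambda)=\op(k)$,
where
$$k=(b-a-c)\,q+\sum_{0<|\alpha|\le\mu}\frac1{\alpha!}\,
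    \partial_\eta^\alpha b\;D_y^\alpha q.$$
Both symbols vanish for $y\notin\mathrm{supp}\,\psi$, and a) is Leibniz' rule.
Each term of $k$ is a polynomial of degree less than $\mu$ in $\eta$,
multiplied by $q$ or one of its $y$-derivatives. By \eqref{q}, the symbols
$(1+rs)k$ are thus bounded in $S^0$, and b) follows from \eqref{lp}.

In the same way $\|Q(\lambda)g\|\le C|\lambda|^{-1}\|g\|$, so the integral in
c) converges. By Fubini's theorem it equals $\op(h)g$, where
$h=\int_{s^\mu\calC}f(s^{-\mu}\zeta)\,q\,d\zeta$. By \eqref{q} we may
differentiate under the integral:
$$\partial_\eta^\alpha\partial_y^{\alpha'}h(y,\eta)=
  \int_{s^\mu\calC}f(s^{-\mu}\zeta)\,
  \partial_\eta^\alpha\partial_y^{\alpha'}q(y,\eta,\zeta)\,d\zeta.$$
For fixed $(y,\eta)$ the integrand is holomorphic and $O(|\zeta|^{-1-\eps})$ in
the region $|\zeta|>\varrho$, $|\arg\zeta|<\theta$, and continuous on its
closure. By Cauchy's theorem we can replace the parts of the two rays beyond
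$|\zeta|=\varrho$ by the arc $|\zeta|=\varrho$, $|\arg\zeta|\le\theta$. The new
contour has length at most $C(1+|\eta|)^\mu$, and \eqref{q} holds on it. Hence
$$|\partial_\eta^\alpha\partial_y^{\alpha'}h(y,\eta)|\le
  C_{\alpha\alpha'}\|f\|_\infty(1+|\eta|)^{-|\alpha|},$$
and \eqref{lp} gives c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
Let $g\in\cicomp(\intb)$. It is the sum of finitely many terms
$g_m=\varphi_mg$. By Lemma \ref{local}.a),
$$(\lambda-A)^{-1}g_m=Q_m(\lambda)g_m+(\lambda-A)^{-1}K_m(\lambda)g_m.$$
We multiply by $f(\lambda)W_{s_m}$ and integrate over $\calC$. The first term
on the right is supported in $U_m$, where $W_{s_m}\le C$, so part c) of the
lemma applies to it. To the second we apply Corollary \ref{decay} and part b).
This gives
$$\|W_{s_m}f(A)g_m\|\le C\|f\|_\infty\|g_m\|
  \Big(1+\int_\calC\frac{(rs_m)^\sigma}{1+rs_m}\,
  \frac{|d\lambda|}{|\lambda|}\Big).$$
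The last integral is at most
$2\pi+2\mu\int_0^\infty x^{\sigma-1}(1+x)^{-1}dx$, which is finite and does not
depend on $m$.

The scales are powers of $2$, each taken a bounded number of times. Comparison
with a geometric series therefore shows that $\sum_mW_{s_m}^{-p'}\le C$ on
$\intb$. By H\"older's inequality,
$$|f(A)g|^p\le C\sum_m|W_{s_m}f(A)g_m|^p$$
pointwise. Integrating, and using $\sum_m\varphi_m^p\le1$, we obtain
$$\|f(A)g\|^p\le C\|f\|_\infty^p\sum_m\|g_m\|^p\le C\|f\|_\infty^p\|g\|^p.$$
By density this proves \eqref{hinfty}. Finally,
$|\lambda^z|\le\delta^{\re z}e^{\theta|\im z|}$ on $\cz\setminus\Lambda$ for
$\re z<0$, which gives \eqref{bound}.
\end{proof}

\begin{remark}\label{limit}
For $u$ in the domain of $A$ we have
$(\lambda-A)^{-1}u=\lambda^{-1}u+\lambda^{-1}(\lambda-A)^{-1}Au$. Since
$\int_\calC\lambda^{z-1}d\lambda=0$ for $\re z<0$, it follows that
$A^zu=A^{z-1}Au$, and the right-hand side is continuous in $\re z<1$. By
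\eqref{bound} and density, $A^z$ has a strong limit $A^{iy}$ as $z\to iy$,
$y\in\rz$, and
$$\|A^{iy}\|_{\calL(\calH^{0,\gamma}_p(\bz))}\le c_p\,e^{\theta|y|}.$$
\end{remark}

\section{Complex powers of the maximal extension}\label{maximal}

Let $A_{\max}$ be the operator \eqref{fuchs} on the domain of all
$u\in\calH^{0,\gamma}_p(\bz)$ with $Au\in\calH^{0,\gamma}_p(\bz)$. Let $A^t$ be
the formal adjoint of $A$ in $\calH^{0,0}_2(\bz)$, considered in
$\calH^{0,-\gamma}_{p'}(\bz)$ with domain $\calH^{\mu,-\gamma+\mu}_{p'}(\bz)$.
By duality we also obtain \cite[Theorem 6.3]{CSS}:

\begin{theorem}\label{bip2}
Suppose that $A^t$ is elliptic with respect to $-\gamma+\mu$ and
$\Lambda_\Delta$, and that $\Lambda\setminus\{0\}$ lies in its resolvent set.
Then \eqref{hinfty} and \eqref{bound} hold for $A_{\max}$.
\end{theorem}

\begin{proof}
The scalar product of $\calH^{0,0}_2(\bz)$ identifies
$\calH^{0,\gamma}_p(\bz)$ with the dual of $\calH^{0,-\gamma}_{p'}(\bz)$. As
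$\cicomp(\intb)$ is a core for $A^t$, the adjoint of $A^t$ is $A_{\max}$. Hence
$(\lambda-A_{\max})^{-1}$ is the adjoint of $(\bar\lambda-A^t)^{-1}$ for
$\lambda\in\Lambda\setminus\{0\}$. Complex conjugation maps $\calC$ to itself
and reverses its orientation. So $f(A_{\max})$ is the adjoint of $f^*(A^t)$,
where $f^*(\lambda)=\overline{f(\bar\lambda)}$, and Theorem \ref{bip} applies.
\end{proof}

\section{Appendix: Independence of the exponent $p$}\label{appendix}

So far $p$ has been fixed. The hypotheses may in fact be checked for any single
exponent, for instance $p=2$. In \cite{CSS} this is drawn from the spectral
invariance of the cone algebra. It is also an instance of the $p$-independence
of spectra on manifolds of bounded geometry and subexponential growth, due to
Kordyukov \cite{Kord}, see also Shubin \cite{Shub}. For completeness we give
the argument.

\begin{proposition}\label{indep}
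Under condition {\rm(E1)}, neither condition {\rm(E2)} nor the spectrum of $A$
in $\calH^{0,\gamma}_p(\bz)$ depends on $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $\rho(t)>0$ be smooth, equal to $t$ for small $t$ and to $1$ for large $t$.
Let $N$ be $X^\wedge$ with the metric $\rho^{-2}(dt^2+t^2g_X)$. Then
$\calK^{k,\gamma}_p(X^\wedge)=\rho^{\beta}W^k_p(N)$, where
$\beta=\gamma-\frac{n+1}2$. Condition (E2) therefore concerns the bijectivity
of
\begin{equation}\label{T}
 T:W^\mu_p(N)\longrightarrow L_p(N)
\end{equation}
for $T=\rho^{-\beta}(\lambda-\widehat A)\rho^{\beta+\mu}$. For the spectrum of
$A$ take $N=\intb$ and $T=t^{-\beta}(\lambda-A)t^{\beta+\mu}$ instead. In both
cases $T$ does not involve $p$, its coefficients are bounded with all
derivatives, and it is uniformly elliptic by \eqref{symb} with $\zeta=0$. The
ends of $N$ are cylinders or cones. We may assume $N$ connected.

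Cover $N$ by balls $B_k$ of a small fixed radius with uniformly separated
centers. Let $B_k'$ be the doubled balls, $d_{kl}$ the distances between the
centers, and $\varphi_k\in\cicomp(B_k)$ a partition of unity with uniformly
bounded derivatives. Volumes of balls in $N$ grow polynomially, uniformly in
the center, so $\sup_k\sum_le^{-\eps d_{kl}}<\infty$ for every $\eps>0$. We use
interior elliptic regularity in the following standard form: if $1<q<\infty$,
$u\in L_{1,\mathrm{loc}}$, and $Tu\in L_{q,\mathrm{loc}}$, then, uniformly in
$k$,
\begin{equation}\label{interior}
 \|u\|_{W^\mu_q(B_k)}\le C\big(\|Tu\|_{L_q(B_k')}+\|u\|_{L_1(B_k')}\big).
\end{equation}

Suppose that \eqref{T} is bijective, and let $q>p$. For $L>0$ the function
$h=\sum_k\min(d_{kl},L)\varphi_k$ is bounded, and its derivatives of positive
order are bounded uniformly in $l$ and $L$. Absorbing a commutator as in
Corollary \ref{decay}, we find $\eps>0$ and $C$, independent of $l$ and $L$,
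such that
$$\|e^{\eps h}u\|_{W^\mu_p}\le C\|e^{\eps h}Tu\|_{L_p},\qquad
  u\in W^\mu_p(N).$$
Take $u=T^{-1}\varphi_lg$ with $g\in\cicomp(N)$, and let $L\to\infty$. Since
$\|\varphi_lg\|_{L_p}\le C\|\varphi_lg\|_{L_q}$, we get
$\|u\|_{L_1(B_k')}\le Ce^{-\eps d_{kl}}\|\varphi_lg\|_{L_q}$. Now
\eqref{interior} and summation over $l$ give
$$\|T^{-1}g\|_{W^\mu_q(B_k)}\le
  C\sum_le^{-\eps d_{kl}}\|\varphi_lg\|_{L_q}.$$
By Schur's test, $T^{-1}$ extends from $\cicomp(N)$ to a bounded map
$L_q\to W^\mu_q$. The extension is a two-sided inverse of $T$, because
$\cicomp(N)$ is dense in both spaces.

To reach $q<p$, note that \eqref{interior} also holds for the formal adjoint
$T^t$ on $N$. Consequently the adjoint of the unbounded operator \eqref{T} in
$L_p$ is $T^t$ with domain $W^\mu_{p'}(N)$, which is therefore bijective. By
the first part, $T^t$ is bijective for the exponent $q'>p'$. Taking adjoints
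once more gives the assertion for $T$ and $q$.
\end{proof}

\section{Notation}\label{notation}

We take $-\pi\le\arg\lambda<\pi$ and
$\lambda^z=e^{z(\log|\lambda|+i\arg\lambda)}$. The contour $\calC$ comes in
along the ray $\arg\lambda=\theta$, follows the circle $|\lambda|=\delta$
clockwise through $\delta$, and leaves along $\arg\lambda=-\theta$. The
exponent dual to $p$ is $p'$. The letter $C$ denotes constants that may depend
on $A$, $\gamma$, $p$, $\theta$, $\delta$, and the fixed geometric data, but
not on $\lambda$, on the cell or scale, or on the functions being estimated.

With $D=-i\partial$, the operator on $\rz^{n+1}$ with matrix-valued symbol $h$
is
$$[\op(h)u](y)=(2\pi)^{-n-1}\int e^{iy\eta}h(y,\eta)\widehat u(\eta)\,d\eta.$$
The class $S^0$ consists of the smooth $h$ for which all the semi-norms
$$|h|_M=\max_{|\alpha|,|\alpha'|\le M}\;\sup_{y,\eta}\;(1+|\eta|)^{|\alpha|}
  |\partial_\eta^\alpha\partial_y^{\alpha'}h(y,\eta)|$$
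are finite. The continuity theorem used above states that, for $1<p<\infty$,
there are $M$ and $C$, depending only on $n$, $p$, and the size of the
matrices, such that
\begin{equation}\label{lp}
 \|\op(h)\|_{\calL(L_p(\rz^{n+1}))}\le C\,|h|_M,\qquad h\in S^0;
\end{equation}
see \cite[Chapter VI, Section 5]{Stein}.

\setlength{\parskip}{0pt}

\end{document}
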